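# An elementary proof of the Gelfand–Zetlin formula for volumes of Hessenberg varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harada, Horiguchi, Masuda and Park expressed the volume polynomial of a regular semisimple Hessenberg variety as a sum of volumes of faces of the Gelfand–Zetlin polytope, and deduced a positive formula for its coefficients. Their proof rests on theorems of Anderson–Tymoczko and Kiritchenko–Smirnov–Timorin. We give a short proof that uses neither. The main step integrates an exponential over one row of a Gelfand–Zetlin pattern and antisymmetrizes.

## 1. Introduction

### The theorem

Write $[n]=\{1,\dots,n\}$ and $m=\binom n2$. Let $h:[n]\to[n]$ be nondecreasing with $h(i)\ge i$, and let $S$ be a complex $n\times n$ matrix with distinct eigenvalues. The Hessenberg variety
$$\operatorname{Hess}(S,h)=\{V_\bullet\in \operatorname{Fl}(\mathbb C^n): SV_i\subset V_{h(i)}\text{ for all }i\}$$
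has dimension $D=\sum_i(h(i)-i)$. With $x_i=-c_1(V_i/V_{i-1})$, its volume polynomial is
$$\operatorname{Vol}_\lambda(\operatorname{Hess}(S,h))=\frac1{D!}\int_{\operatorname{Fl}(\mathbb C^n)}(\lambda_1x_1+\dots+\lambda_nx_n)^D\,[\operatorname{Hess}(S,h)].$$
Define $w_h\in S_n$ by letting $w_h(i)$ be the $(n-h(i)+1)$-th smallest element of $[n]\setminus\{w_h(1),\dots,w_h(i-1)\}$.

Fix $\lambda_1>\dots>\lambda_n$ and put $\alpha_i=\lambda_i-\lambda_{i+1}$. The Gelfand–Zetlin polytope in $\mathbb R^m$ consists of the real *patterns* $(p_{k,i})$, with rows $0\le k\le n-1$ and $1\le i\le n-k$, such that
$$p_{0,i}=\lambda_i,\qquad p_{k-1,i}\ge p_{k,i}\ge p_{k-1,i+1}.$$
(Our $p_{k,i}$ is $x_{i,i+k}$ in [HHMP].) Give each facet equation a *letter*, which is a simple transposition:
$$L_{k,i}:\ p_{k,i}=p_{k-1,i}\quad(\text{letter }s_{k+i-1}),\qquad R_{k,i}:\ p_{k,i}=p_{k-1,i+1}\quad(\text{letter }s_{n-i}).$$

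A *Kogan face* $F$ is given by a set of equations $L_{k,i}$, and a *dual Kogan face* $F^*$ by a set of equations $R_{k,i}$. We write $|F|$ and $|F^*|$ for the numbers of equations. The *word* of either kind of face lists its letters row by row, from $k=n-1$ to $k=1$, with increasing subscripts in each row. The face is *reduced* if its word is reduced.

Call $(F,F^*)$ an *$h$-pair* if both faces are reduced and the products $u,v$ of their respective words satisfy
$$v^{-1}u=w_h,\qquad \ell(u)+\ell(v)=\ell(w_h).$$

A *shifted tableau associated to* a face $G$ is an array $(T_{k,i})$ whose set of values is $[n+\dim G]$ and which satisfies $T_{k-1,i}\le T_{k,i}\le T_{k-1,i+1}$, with equality exactly where the corresponding equation holds on all of $G$. Let $N_G(q_1,\dots,q_{n-1})$ count those with $T_{0,i+1}-T_{0,i}=q_i+1$ for all $i$, and put $N_\varnothing=0$. Finally, $\operatorname{vol}_r$ denotes lattice-normalized $r$-dimensional volume, which is zero on faces of smaller dimension.

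**Theorem 1** ([HHMP, Theorems 4.7 and 4.8]). *For every $h$,*
$$\operatorname{Vol}_\lambda(\operatorname{Hess}(S,h))=\sum_{h\text{-pairs}}\operatorname{vol}_D(F\cap F^*)=\sum_{h\text{-pairs}}\ \sum_{q_1+\dots+q_{n-1}=D}N_{F\cap F^*}(q)\prod_{i=1}^{n-1}\frac{\alpha_i^{q_i}}{q_i!}.$$

The condition $\sum q_i=D$ is left implicit in [HHMP], but it is needed. For $h=(2,4,4,5,5)$ we have $D=5$, while the $h$-pair with equations $L_{2,1},L_{1,1},L_{1,3}$ and $R_{1,4},R_{1,2}$ meets in dimension $4$.

### Previous proofs

The proof in [HHMP] combines two results.

- **(a)** The Anderson–Tymoczko expansion of $[\operatorname{Hess}(S,h)]$ in products of two Schubert classes [AT].
- **(b)** The Kiritchenko–Smirnov–Timorin expression of such a product as a sum of faces $F\cap F^*$ [KST, Corollary 4.6 and the proof of Theorem 4.3].

Most of the difficulty lies in (b). Its proof uses the polytope ring, a resolution of the non-simple Gelfand–Zetlin polytope with an auxiliary module, and a face formula for Demazure characters proved by mitosis.

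There are other approaches to Kogan faces, through toric degeneration [KM] and crystal bases [F], and there is a recent lift to $K$-theory [MS]. Knutson, Sanchez and Sherman-Bennett [KSS] reprove (a) by a degeneration. They also generalize the separate results of [HHMP] on the permutohedron, which are not our subject. I know of no earlier proof of Theorem 1 that avoids (b).

### What is new

Let $\partial_i=(1-s_i)/(x_i-x_{i+1})$ be the divided difference operator. For a word $s_{a_1}\cdots s_{a_r}$, the operator $\partial_{a_1}\cdots\partial_{a_r}$ is zero unless the word is reduced. In the reduced case it depends only on the product $w$, and is written $\partial_w$ [M, Chapter II]. Write $\partial_F$ for the operator of the word of $F$. Superscripts indicate the variables on which an operator acts.

For a power series $\phi(x_1,\dots,x_n)$, put $\operatorname{Alt}\phi=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,\sigma\phi$. Let $\langle\phi\rangle_n$ be the constant term of $(\operatorname{Alt}\phi)/\Delta_n$, where $\Delta_n=\prod_{i<j}(x_i-x_j)$. It depends only on the degree $m$ part of $\phi$. For a polynomial $f(x;z)$ in two sets of $n$ variables, define
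$$I_n(f;\lambda)=\big\langle e^{\lambda\cdot x}f(x;x^*)\big\rangle_n,\qquad x^*=(-x_n,\dots,-x_1).$$

**Theorem 2.** *For every polynomial $f(x;z)$,*
$$I_n(f;\lambda)=\sum_{F,F^*\text{ reduced}}(\partial^x_F\partial^z_{F^*}f)(0;0)\ \operatorname{vol}_{m-|F|-|F^*|}(F\cap F^*).$$

When $f$ is a product of two Schubert polynomials, this is the volume form of (b). The contribution of this paper is its direct proof in §§2–3. Allowing an arbitrary $f$ makes an induction on rows possible, and the faces and their words come out of that induction. Theorem 1 follows in §4 by taking $f$ to be a product of linear forms.

The proof uses no Schubert varieties, representation theory, degenerations or polytope rings. Besides the basic properties of reduced words and divided differences, it needs only elementary facts about Chern classes.

## 2. Removing one row

In this section $n\ge2$, and $\lambda$ need only be weakly decreasing. For $A=\{a_1<\dots<a_r\}\subset[n-1]$, put $\partial_A=\partial_{a_1}\cdots\partial_{a_r}$. For $A,B\subset[n-1]$, define a polynomial in two sets of $n-1$ variables by
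$$f_{A,B}(y;y')=(\partial_A^x\partial_B^zf)(0,y;\,0,y').$$

Call $(A,B)$ *compatible* if no $i\in A$ has $n-i\in B$. For such a pair, $\int_{A,B}d\mu$ denotes the following operation on functions of $\mu\in\mathbb R^{n-1}$: set $\mu_i=\lambda_i$ if $i\in A$, set $\mu_i=\lambda_{i+1}$ if $n-i\in B$, and integrate every other $\mu_i$ over $[\lambda_{i+1},\lambda_i]$.

**Lemma 3.** $\displaystyle I_n(f;\lambda)=\sum_{(A,B)\text{ compatible}}\int_{A,B}I_{n-1}(f_{A,B};\mu)\,d\mu.$

*Proof.* We must show that $\langle\phi\rangle_n=\langle\psi\rangle_{n-1}$, where
$$\phi(x)=e^{\lambda\cdot x}f(x;x^*),\qquad \psi(y)=\sum_{(A,B)}f_{A,B}(y;y^*)\int_{A,B}e^{\mu\cdot y}\,d\mu,\qquad y^*_j=-y_{n-j}.$$

We use Demazure's operator $\pi_i=1+x_{i+1}\partial_i$. The formula
$$\pi_ig=\frac{x_i\,g-x_{i+1}\,s_ig}{x_i-x_{i+1}}$$
shows two things:

1. $\pi_ig$ is symmetric in $x_i,x_{i+1}$;
2. $\pi_ig=s_ig$ when $x_i=0$.

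For $P\subset[n-1]$, let $\pi_P$ be the product of the $\pi_i$, $i\in P$, with subscripts increasing from left to right. Since $x_{i+1}$ commutes with $\partial_j$ for $j<i$,
$$\pi_P=\sum_{A\subset P}\Big(\prod_{i\in A}x_{i+1}\Big)\partial_A. \tag{1}$$

Given $P$, put $Q=\{n-i: i\in[n-1]\setminus P\}$. Let $\mu^P$ be the vertex of the box $\prod_i[\lambda_{i+1},\lambda_i]$ with $\mu^P_i=\lambda_i$ for $i\in P$ and $\mu_i^P=\lambda_{i+1}$ otherwise. Each integrated coordinate contributes a factor $(e^{\lambda_iy_i}-e^{\lambda_{i+1}y_i})/y_i$, so
$$y_1\cdots y_{n-1}\int_{A,B}e^{\mu\cdot y}\,d\mu=\prod_{i\in A}y_i\prod_{j\in B}y_j^*\sum_{P:\ P\supset A,\ Q\supset B}(-1)^{|Q|}e^{\mu^P\cdot y}.$$
Multiply by $f_{A,B}(y;y^*)$, sum over $(A,B)$, and apply (1) in both sets of variables:
$$y_1\cdots y_{n-1}\,\psi=\sum_{P\subset[n-1]}(-1)^{|Q|}\,e^{\mu^P\cdot y}\,(\pi_P^x\pi_Q^zf)(0,y;\,0,y^*). \tag{2}$$

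Suppose that some $i\in[n-2]$ has $i\notin P$ and $i+1\in P$. Then $n-i-1\notin Q$ and $n-i\in Q$. So $\pi^x_{i+1}$ commutes to the left end of $\pi^x_P$, and $\pi^z_{n-i}$ commutes to the left end of $\pi^z_Q$. By property 1, the last factor of the $P$-term of (2) is symmetric in $(x_{i+1},x_{i+2})=(y_i,y_{i+1})$ and in $(z_{n-i},z_{n-i+1})=(-y_{i+1},-y_i)$. Also $\mu_i^P=\mu_{i+1}^P=\lambda_{i+1}$. Thus the whole term is symmetric in $y_i,y_{i+1}$, and $\operatorname{Alt}$ kills it.

The remaining terms have $P=[k-1]$ and $Q=[n-k]$ for some $k\in[n]$. By property 2, each successive $\pi$ moves the argument $0$ one place to the right. Hence the last factor is $f(y^{(k)};(y^{(k)})^*)$, where
$$y^{(k)}=(y_1,\dots,y_{k-1},0,y_k,\dots,y_{n-1}).$$
Moreover $\mu^P\cdot y=\lambda\cdot y^{(k)}$. Antisymmetrizing (2) in $y$ therefore gives
$$y_1\cdots y_{n-1}\operatorname{Alt}\psi=\operatorname{Alt}\sum_{k=1}^n(-1)^{n-k}\phi(y^{(k)})=(\operatorname{Alt}\phi)(y,0).$$
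The last equality groups the permutations of $(y,0)$ by the position of $0$. Divide by $\Delta_n(y,0)=y_1\cdots y_{n-1}\Delta_{n-1}(y)$ and take constant terms. ∎

## 3. Proof of Theorem 2

Apply Lemma 3 repeatedly, with row $k$ of the pattern as $\mu$ at step $k$, until reaching $I_1(g;\cdot)=g(0;0)$.

At step $k$ the surviving variables are $x_k,\dots,x_n$ and $z_k,\dots,z_n$. Imposing $L_{k,i}$ comes with the $i$-th divided difference in these $x$-variables, which is $\partial^x_{k+i-1}$. Imposing $R_{k,i}$ comes with the $(n-k+1-i)$-th in these $z$-variables, which is $\partial^z_{n-i}$. These match the letters of the two equations. The step ends by setting $x_k=z_k=0$, which commutes with all later operators.

Thus we get one term for each pair $(F,F^*)$ that does not *overlap*, meaning that it never uses both $L_{k,i}$ and $R_{k,i}$. The term is $(\partial_F^x\partial_{F^*}^zf)(0;0)$ times an iterated integral of $1$. It vanishes unless both faces are reduced.

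Put $d=|F|+|F^*|$. The $m-d$ integrated entries are lattice coordinates on the affine space defined by the $d$ equations, because every other entry copies one of them or some $\lambda_i$. So the iterated integral is $\operatorname{vol}_{m-d}(F\cap F^*)$.

It remains to show that $\operatorname{vol}_{m-d}(F\cap F^*)=0$ for an overlapping reduced pair. Such a pair forces $p_{k-1,i}=p_{k-1,i+1}$ for some $k,i$. The patterns with fewer than $n+m-d$ distinct entries lie in finitely many affine spaces of dimension less than $m-d$, since $n$ of their values are the $\lambda_i$. So the following count finishes the proof.

**Lemma 4.** *Let $F,F^*$ be reduced and let $p\in F\cap F^*$. If some row of $p$ has a repeated entry, then $p$ has fewer than $n+m-d$ distinct entries.*

*Proof.* Let $c_k(t)$ be the number of entries equal to $t$ in row $k$. We claim that
$$|F|\le\sum_{(k,i):\ p_{k,i}>p_{k-1,i+1}}c_{k-1}(p_{k,i}),\qquad |F^*|\le\sum_{(k,i):\ p_{k,i}<p_{k-1,i}}c_{k-1}(p_{k,i}). \tag{3}$$
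Reversing and negating all rows exchanges the two kinds of equations and preserves letters. So it suffices to prove the first inequality.

Place cards marked $\lambda_1,\dots,\lambda_n$ in positions $1,\dots,n$. For $k=1,\dots,n-1$, and within each $k$ for $i=n-k,\dots,1$, do the following:

- Replace the mark $p_{k-1,i+1}$ on the card in position $k+i$ by $p_{k,i}$.
- If $L_{k,i}$ is an equation of $F$, swap this card with the one in position $k+i-1$. That card has the same mark, $p_{k-1,i}=p_{k,i}$.

The swaps spell the word of $F$ backwards. As this word is reduced, no pair of cards is swapped twice.

The initial marks are distinct, so we can charge each swap to the last earlier replacement that actually changed the mark on one of its two cards. If this is replacement $(k,i)$, then $p_{k,i}>p_{k-1,i+1}$, and at that moment the other card is already marked $p_{k,i}$. The other card is not in a position less than $k$, since those cards never move again. Nor is it in a position greater than $k+i$, where the marks are at most $p_{k-1,i+1}$. So it is in one of the positions $k,\dots,k+i-1$, whose marks are $p_{k-1,1},\dots,p_{k-1,i}$. Hence at most $c_{k-1}(p_{k,i})$ swaps are charged to $(k,i)$. This proves (3).

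Now fix a value $t$, write $c_k=c_k(t)$, and suppose $c_{k-1}>0$. The entries equal to $t$ are consecutive in the chain
$$p_{k-1,1}\ge p_{k,1}\ge p_{k-1,2}\ge\dots\ge p_{k-1,n-k+1}.$$
Of the $2c_k$ inequalities in this chain that involve a $t$ in row $k$, exactly $c_{k-1}+c_k-1$ are therefore equalities, and $1+c_k-c_{k-1}$ are strict. Put $c_{-1}=c_n=0$. Adding the two bounds in (3) gives
$$d\le\sum_t\sum_{k=0}^{n}c_{k-1}(1+c_k-c_{k-1})=n+m-\sum_t\frac12\sum_{k=0}^n(c_k-c_{k-1})^2\le n+m-\sum_t\max_kc_k .$$
In the first sum the added terms $k=0$ and $k=n$ vanish, the latter because $c_{n-1}\le1$. The equality uses that a pattern has $n+m$ entries. The last step holds because the integer sequence $(c_k)$ goes from $0$ to its maximum and back to $0$.

If a row has a repeated entry, then $\sum_t\max_kc_k$ exceeds the number of distinct entries. ∎

## 4. Proof of Theorem 1

We apply Theorem 2 to
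$$f_h(x;z)=\prod_{i=1}^n\ \prod_{j=1}^{n-h(i)}(x_i+z_j).$$
The three computations needed are classical, and we include their proofs. For the first, compare [DPS, AT]. The second is from Lascoux and Schützenberger's theory of double Schubert polynomials [M], which also underlies [AT]. The third is Postnikov's subdivision [P, §15], as used in [HHMP].

### Step 1. The left side is the volume polynomial

The spaces $H_V=\{X: XV_i\subset V_{h(i)}\text{ for all }i\}$ form a subbundle $H$ of the trivial bundle $\mathfrak{gl}_n$ over the flag variety. The matrix $S$ gives a section of $\mathfrak{gl}_n/H$ whose zero set is $\operatorname{Hess}(S,h)$.

At a zero $V_\bullet$, the derivative of this section has image $[S,\mathfrak{gl}_n]\bmod H_V$. Suppose $Z$ is orthogonal to $[S,\mathfrak{gl}_n]+H_V$ under the trace form. Then $Z$ commutes with $S$, so it is diagonalizable. It is also nilpotent, because $H_V$ contains all upper triangular matrices in a basis adapted to $V_\bullet$. Hence $Z=0$, and the section is transverse to the zero section.

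The class of its zero set is therefore the top Chern class of $\mathfrak{gl}_n/H$. As a smooth bundle, this is the sum of the line bundles $\operatorname{Hom}(V_i/V_{i-1},V_l/V_{l-1})$ with $l>h(i)$. Thus
$$[\operatorname{Hess}(S,h)]=\prod_{l>h(i)}(x_i-x_l)=f_h(x;x^*).$$

For $h(i)=i$ the variety consists of $n!$ points, so $\int\Delta_n=n!$. View flags as orthogonal decompositions of $\mathbb C^n$ into lines. Then $S_n$ acts by permuting the lines, and hence the $x_i$. It acts on the top cohomology by the sign character, since $\Delta_n$ spans that space. For $\phi$ homogeneous of degree $m$ it follows that
$$\int\phi=\frac1{n!}\int\operatorname{Alt}\phi=\langle\phi\rangle_n.$$
Since $\deg f_h=m-D$, we obtain $\operatorname{Vol}_\lambda(\operatorname{Hess}(S,h))=I_n(f_h;\lambda)$.

### Step 2. The coefficients select the $h$-pairs

Let $w_0$ be the longest permutation. Put $f_{\mathrm{id}}=\prod_{i+j\le n}(x_i+z_j)$ and $\mathfrak S_w=\partial^x_{w^{-1}w_0}f_{\mathrm{id}}$. The latter is homogeneous of degree $\ell(w)$.

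The polynomial $f_{\mathrm{id}}/(x_{n-j}+z_j)$ is symmetric in $z_j,z_{j+1}$ and in $x_{n-j},x_{n-j+1}$. It therefore equals both $\partial_j^zf_{\mathrm{id}}$ and $\partial^x_{n-j}f_{\mathrm{id}}$. Together with $w_0s_{n-j}=s_jw_0$, this gives
$$\partial_i^x\mathfrak S_w=\mathfrak S_{ws_i},\qquad \partial_j^z\mathfrak S_w=\mathfrak S_{s_jw}, \tag{4}$$
where each right side is read as $0$ unless its index is shorter than $w$.

We claim that $f_h=\mathfrak S_{w_h}$, and use induction on $\sum_i h(i)$. For $h=\mathrm{id}$ we have $w_h=w_0$, so the claim holds. Otherwise, take the least $i$ with $h(i)=h(i+1)$, and lower $h(i)$ by one to get a Hessenberg function $h'$. The definition of $w_h$ gives $w_h=w_{h'}s_i$ and $\ell(w_h)<\ell(w_{h'})$. Also $f_h$ is symmetric in $x_i,x_{i+1}$, and $f_{h'}=(x_i+z_{n-h(i)+1})f_h$. Hence $f_h=\partial_i^xf_{h'}=\mathfrak S_{w_h}$, as claimed.

Taking $h\equiv n$ gives $\mathfrak S_e=1$. Every other $\mathfrak S_w$ has constant term $0$, by homogeneity.

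Now let the reduced words of $F,F^*$ have products $u,v$. By (4), $\partial_F^x\partial^z_{F^*}f_h$ equals $\mathfrak S_{vw_hu^{-1}}$ if the length drops at every step, and is $0$ otherwise. Its constant term is therefore $1$ if $(F,F^*)$ is an $h$-pair, and $0$ otherwise. For an $h$-pair,
$$|F|+|F^*|=\ell(w_h)=\deg f_h=m-D.$$
So Theorem 2 gives the first equality of Theorem 1.

### Step 3. Tableaux

Replace each entry of a pattern by its rank among the distinct entries, the largest having rank $1$. A pattern with a given rank array $T$ is specified by choosing, for each $i$, a strictly decreasing sequence of $q_i=T_{0,i+1}-T_{0,i}-1$ numbers in $(\lambda_{i+1},\lambda_i)$. These patterns thus form a product of open simplices, of dimension $\sum q_i$ and normalized volume $\prod\alpha_i^{q_i}/q_i!$.

Every face $G$ is a disjoint union of such cells. A cell of dimension $\dim G$ in $G$ is open in the affine span of $G$, so it satisfies exactly the equations that hold on $G$. These cells therefore correspond precisely to the tableaux associated to $G$. If $\dim G=D$, it follows that
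$$\operatorname{vol}_D(G)=\sum_{q_1+\dots+q_{n-1}=D}N_G(q)\prod_i\frac{\alpha_i^{q_i}}{q_i!}.$$
If $\dim G<D$, both sides are zero. By §3, every $h$-pair has $\dim(F\cap F^*)\le D$. Summing over $h$-pairs gives the second equality of Theorem 1. ∎
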